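\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bthm}{\begin{theorem}}
\newcommand{\ethm}{\end{theorem}}
\newcommand{\bpr}{\begin{proposition}}
\newcommand{\epr}{\end{proposition}}
\newcommand{\blem}{\begin{lemma}}
\newcommand{\elem}{\end{lemma}}
\newcommand{\bco}{\begin{corollary}}
\newcommand{\eco}{\end{corollary}}
\newcommand{\bde}{\begin{definition}\rm}
\newcommand{\ede}{\end{definition}}
\newcommand{\bcon}{\begin{condition}\rm}
\newcommand{\econ}{\end{condition}}
\newcommand{\bprf}{\noindent{\it Proof.\ }}
\newcommand{\eprf}{\hspace*{\fill} \rule{1.6mm}{3.2mm} \vspace{1.8mm}}
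\newcommand{\benu}{\begin{enumerate}\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}\setlength{\itemsep}{0pt}}
\newcommand{\eenu}{\end{enumerate}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\On}{{\mathcal O}_n}
\newcommand{\cp}{{\mathcal O}_n{\rtimes_{\alpha^\omega}}G}
\newcommand{\ip}[2]{\langle\,{#1}\,|\,{#2}\,\rangle}
\newcommand{\tI}{\widetilde{I}}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\cspa}{\overline{span}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A short determination of the ideals of crossed products of Cuntz algebras by quasi-free actions of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
{\footnotesize We give a short, self-contained proof of T. Katsura's classification of all ideals of the crossed product of a Cuntz algebra by a quasi-free action of a locally compact abelian group. In the difficult case, where some ideals are not gauge invariant, we show by a direct compression argument that each ideal is generated by the Toeplitz operators it contains. Prime and primitive ideals are not used.}
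\end{abstract}

\section{Introduction}\label{INTRO}

A quasi-free action $\alpha^\omega$ of a locally compact abelian group $G$ on the Cuntz algebra $\On$ is specified by $n$ elements $\omega_1,\ldots,\omega_n$ of the dual group $\Gamma$.
A. Kishimoto decided in \cite{Ki} when the crossed product $\cp$ is simple, and T. Katsura found all its ideals in \cite[Theorems 5.2 and 5.49]{Ka1}.
The answer has two forms.
If $\omega$ satisfies Condition \ref{cond} below, the ideals correspond to certain closed subsets of $\Gamma$.
If not, some $\omega_i$, say $\omega_1$, has finite order, and the ideals correspond to certain closed subsets of $(\Gamma/\Z\omega_1)\times\T$.
The second case is by far the longer one in \cite{Ka1}.
It takes up the items 5.4--5.49 there, which analyze an auxiliary $C^*$-algebra, list the primitive ideals of $\cp$ and compute their topology.

Much more general theorems have appeared since.
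In \cite{Ka2}, Katsura classified the ideals of the $C^*$-algebras of singly generated dynamical systems, by first listing the prime ideals with the help of two uniqueness theorems for topological graph algebras.
K. A. Brix, T. M. Carlsen and A. Sims \cite{BCS2} described the primitive ideal spaces for many systems of commuting local homeomorphisms.
J. Christensen and S. Neshveyev \cite{CN} did so for amenable second countable \'etale groupoids with abelian isotropy, starting from the Effros-Hahn theorem of \cite{IW}.
One can apply such results to a groupoid model of $\cp$, but every proof of the second case that we know passes through prime or primitive ideals.

In this paper, we prove both cases directly from the Cuntz relations.
Suppose that $\omega_1$ has finite order $K$.
Then the isometry $V=S_1^K$ commutes with the subalgebra $C_0(\Gamma)$ of $\cp$, so each $h\in C_0(\Gamma\times\T)$ is the symbol of a Toeplitz operator $T_h\in\cp$.
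For an ideal $I$, the functions $h$ with $T_h\in I$ form an ideal of $C_0(\Gamma\times\T)$, and its zero set is Katsura's invariant.
The main step is to show that these $T_h$ generate $I$ (Proposition \ref{generate}).
For $x\in I$ and suitable $f\in C_0(\Gamma)$, the compressions $fV^{*m}xV^mf$ converge in norm to a Toeplitz operator in $I$, and they recover $fxf$ modulo the ideal generated by $I\cap C_0(\Gamma)$.
This one observation replaces the study of primitive ideals.
Apart from basic facts on $C^*$-algebras and crossed products, we quote only Coburn's theorem on the $C^*$-algebra of an isometry.
Second countability of $G$, which is assumed in \cite{Ka1}, is not needed.

Several ingredients are known.
The description of the gauge invariant ideals is the standard argument, which goes back to J. Cuntz \cite{Cu}.
The compressing elements in Lemma \ref{hull} are those of \cite{Cu} and \cite[Proposition 4.4]{Ka1}, although we apply them only to test the value of a function at a point.
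The smallest gauge invariant ideal containing a given ideal is used in the sandwiching lemmas of A. an Huef and I. Raeburn \cite{aHR} and of \cite{BCS1}; unlike those papers, we do not pass to the resulting subquotient.
The statement closest to Proposition \ref{generate} is due to Carlsen and Sims \cite{CS}.
They generate the ideals of a row-finite graph algebra by vertex projections and Toeplitz operators attached to cycles, and deduce this from the primitive ideal space.
P. Colak \cite{Col} proved an algebraic counterpart for Leavitt path algebras.
Limits of the compressions $V^{*m}xV^m$ are familiar from the work of J. Barr\'{\i}a and P. R. Halmos \cite{BH}.

In section \ref{PRE}, we record one compression formula and one family of representations.
Section \ref{GAUGE} treats the gauge invariant ideals (Theorem \ref{OneToOne}).
The two cases of the classification are proved in section \ref{IDEAL} (Theorem \ref{idestr1}, Theorem \ref{idestr2}).
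In section \ref{REM}, which the classification does not depend on, we check that our bijection is the same map as the one in \cite{Ka1}.

\section{Preliminaries}\label{PRE}

Fix an integer $n\geq 2$, a locally compact abelian group $G$ with dual group $\Gamma$, and $\omega=(\omega_1,\ldots,\omega_n)\in\Gamma^n$.
We write $\ip{t}{\gamma}$ for the pairing of $G$ and $\Gamma$, and $\N=\{0,1,\ldots\}$.
Let $S_1,\ldots,S_n$ be the universal isometries with $\sum_iS_iS_i^*=1$ which generate $\On$, and put
$$A=\cp,\qquad\mbox{where }\ \alpha^\omega_t(S_i)=\ip{t}{\omega_i}S_i.$$
Let $\W_n$ be the set of finite words in $\{1,\ldots,n\}$, the empty word included.
For $\mu=i_1\cdots i_k\in\W_n$, put $|\mu|=k$, $S_\mu=S_{i_1}\cdots S_{i_k}$ and $\omega_\mu=\omega_{i_1}+\cdots+\omega_{i_k}$.
The word $i\cdots i$ of length $k$ is written $i^k$.

The multiplier algebra $M(A)$ contains $\On$ and the unitaries $U_t$ implementing $\alpha^\omega_t$.
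We identify $C^*(G)\subset A$ with $C_0(\Gamma)$ by sending $\int a(t)U_t\,dt$ to the function $\gamma\mapsto\int a(t)\ip{t}{\gamma}\,dt$.
Put $(\sigma_{\gamma'}f)(\gamma)=f(\gamma+\gamma')$.
Integrating $U_tS_\mu=\ip{t}{\omega_\mu}S_\mu U_t$, and using $\sum_{|\mu|=k}S_\mu S_\mu^*=1$, we get
\begin{equation}\label{com}
fS_\mu=S_\mu\,\sigma_{\omega_\mu}f,\qquad f=\sum_{|\mu|=k}S_\mu(\sigma_{\omega_\mu}f)S_\mu^*\qquad (f\in C_0(\Gamma),\ k\in\N).
\end{equation}
The products $S_\mu S_\nu^*f$ span a dense subspace of $A$.
By (\ref{com}), so do the elements $S_\mu fS_\nu^*$, which we call {\em monomials}.

For an isometry $S$, we write $S^{(d)}=S^d$ and $S^{(-d)}=S^{*d}$ for $d\in\N$.
If $|\mu|,|\nu|\leq m$, then (\ref{com}) and $S_i^*S_j=\delta_{i,j}$ give
\begin{equation}\label{compress}
S_i^{*m}(S_\mu fS_\nu^*)S_i^m=
\begin{cases}
S_i^{(k-l)}\,\sigma_{(m-l)\omega_i}f&\mbox{if }\mu=i^k\mbox{ and }\nu=i^l\mbox{ for some }k,l\in\N,\\
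0&\mbox{otherwise.}
\end{cases}
\end{equation}

Ideals are always closed and two-sided, so they are stable under multiplication by $M(A)$.
If $I$ is an ideal and $B$ is a $C^*$-subalgebra of $A$, the injection $B/(I\cap B)\to A/I$ is isometric, that is,
\begin{equation}\label{dist}
\dist(b,I)=\dist(b,I\cap B)\qquad (b\in B).
\end{equation}

Consider a Hilbert space with an orthonormal basis $\xi_{\gamma,p}$, where $\gamma\in\Gamma$ and $p=p_1p_2\cdots$ is an infinite word in $\{1,\ldots,n\}$.
The $n$ maps $(\gamma,p)\mapsto(\gamma+\omega_i,ip)$ are injective and their ranges partition the index set.
So for each $z\in\T$, the formulas $S_i\xi_{\gamma,p}=z\xi_{\gamma+\omega_i,ip}$ and $U_t\xi_{\gamma,p}=\ip{t}{\gamma}\xi_{\gamma,p}$ define a covariant representation.
Its integrated form $\pi_z$ is a representation of $A$ with
\begin{equation}\label{rep}
\pi_z(S_i)\xi_{\gamma,p}=z\,\xi_{\gamma+\omega_i,ip},\qquad \pi_z(f)\xi_{\gamma,p}=f(\gamma)\xi_{\gamma,p}.
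\end{equation}

\section{Gauge invariant ideals}\label{GAUGE}

The gauge action of $\T$ on $\On$ commutes with $\alpha^\omega$.
It therefore induces a strongly continuous action $\beta$ on $A$, with $\beta_z(S_\mu fS_\nu^*)=z^{|\mu|-|\nu|}S_\mu fS_\nu^*$.

\bde
For an ideal $I$ of $A$, let $X_I\subset\Gamma$ be the closed set with $I\cap C_0(\Gamma)=C_0(\Gamma\setminus X_I)$.
We call a closed set $X\subset\Gamma$ {\em $\omega$-invariant} if $X=\bigcup_{i=1}^n(X+\omega_i)$, and for such $X$ we put
$$I_X=\cspa\{S_\mu fS_\nu^*\mid\mu,\nu\in\W_n,\ f\in C_0(\Gamma\setminus X)\}.$$
\ede

By (\ref{com}), a function $f$ lies in $I$ if and only if $\sigma_{\omega_i}f$ does for every $i$.
Hence $X_I$ is $\omega$-invariant.
Also by (\ref{com}), the self-adjoint space $I_X$ is stable under right multiplication by $S_i$, $S_i^*$ and $C_0(\Gamma)$.
Hence it is the ideal generated by $C_0(\Gamma\setminus X)$.
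It is clearly gauge invariant.

\bthm[{\cite[Theorem 3.14]{Ka1}}]\label{OneToOne}
We have $X_{I_X}=X$ for every $\omega$-invariant set $X$, and $I_{X_I}=I$ for every gauge invariant ideal $I$.
\ethm

\bprf
Take the vectors $\xi_{\gamma,p}$ such that $\gamma-\omega_{p_1\cdots p_k}\in X$ for all $k\in\N$.
Since $X$ is $\omega$-invariant, they span a subrepresentation of $\pi_1$, and the points $\gamma$ which occur are exactly the points of $X$.
The kernel of this subrepresentation meets $C_0(\Gamma)$ in $C_0(\Gamma\setminus X)$, and so it contains $I_X$.
Thus $X_{I_X}=X$.

Let $I$ be gauge invariant, and put $J=I_{X_I}\subset I$.
The spaces $\F_k=\spa\{S_\mu fS_\nu^*\mid|\mu|=|\nu|=k\}\cong\M_{n^k}\otimes C_0(\Gamma)$ are $C^*$-subalgebras, and they increase by (\ref{com}).
Any $y\in I\cap\F_k$ lies in $J$, because its entries $S_\mu^*yS_\nu$ with $|\mu|=|\nu|=k$ lie in $I\cap C_0(\Gamma)$.
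By (\ref{dist}), it follows that $I\cap\overline{\bigcup_k\F_k}\subset J$.
Averaging over $\beta$ maps monomials, and hence all of $A$, into $\overline{\bigcup_k\F_k}$.
So $\int_\T\beta_z(x^*x)\,dz\in J$ for $x\in I$.
The integrand is positive and continuous, so its image in $A/J$ vanishes identically.
Taking $z=1$, we get $x\in J$.
\eprf

For an arbitrary ideal $I$, let $\tI$ be the closed linear span of $\bigcup_{z\in\T}\beta_z(I)$.
This is a gauge invariant ideal containing $I$.
By Theorem \ref{OneToOne}, it is generated by $C_0(\Gamma\setminus X_{\tI})$.
The next lemma is all we need to know about $X_{\tI}$.

\blem\label{hull}
Let $I$ be an ideal of $A$.
A point $\gamma\in\Gamma$ belongs to $X_{\tI}$ in each of the following cases:
\benu
\item For some $i$, the element $\omega_i$ has infinite order and $\gamma-m\omega_i\in X_I$ for all $m\in\N$.
\item For some $i\neq j$, we have $\gamma-m\omega_i-\omega_j\in X_I$ for all $m\in\N$.
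\eenu
\elem

\bprf
In case (i), put $\gamma_m=\gamma-m\omega_i$.
Choose $v_m\in C_0(\Gamma)$ with $0\leq v_m\leq 1$ and $v_m(\gamma_m)=1$, whose support is so small that $v_m\,\sigma_{d\omega_i}v_m=0$ for $1\leq d\leq m$.
In case (ii), put $\gamma_m=\gamma-m\omega_i-\omega_j$ and $v_m=S_j$.
In both cases $\gamma_m\in X_I$, and (\ref{com}) shows that $v_m^*S_i^{(d)}gv_m=0$ for $g\in C_0(\Gamma)$ and $0<|d|\leq m$.

Put $u_m=S_i^mv_m$, which is a contraction.
By (\ref{compress}), a monomial $x=S_\mu gS_\nu^*$ with $|\mu|\neq|\nu|$ satisfies $u_m^*xu_m=0$ for large $m$.
The other monomials are fixed by $\beta$.
Hence $u_m^*(\beta_z(x)-x)u_m\to 0$ for all $x\in A$ and $z\in\T$.
Therefore $\dist(u_m^*yu_m,I)\to 0$ for $y\in\beta_z(I)$, and so for all $y\in\tI$.

Now let $f\in\tI\cap C_0(\Gamma)$.
Then $u_m^*fu_m$ is a function in $C_0(\Gamma)$ whose value at $\gamma_m\in X_I$ is $f(\gamma)$.
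By (\ref{dist}), we have $|f(\gamma)|\leq\dist(u_m^*fu_m,I)\to 0$.
Thus $f(\gamma)=0$.
\eprf

\section{The ideal structures of $\cp$}\label{IDEAL}

Let $\Omega_i$ be the closed subsemigroup of $\Gamma$ generated by $\omega_1,\ldots,\omega_n$ and $-\omega_i$.
The two cases of the classification are separated by \cite[Condition 5.1]{Ka1}, which can be stated as follows.

\bcon\label{cond}
Whenever $\omega_i$ has finite order, $\Omega_i$ contains $-\omega_j$ for some $j\neq i$.
\econ

\subsection{When $\omega$ satisfies Condition \ref{cond}}

\bthm[{\cite[Theorem 5.2]{Ka1}}]\label{idestr1}
Under Condition \ref{cond}, every ideal of $\cp$ is gauge invariant.
The maps $I\mapsto X_I$ and $X\mapsto I_X$ are mutually inverse bijections between the ideals of $\cp$ and the $\omega$-invariant subsets of $\Gamma$.
\ethm

\bprf
Let $I$ be an ideal and $\gamma\in X_I$.
By $\omega$-invariance, there is an infinite word $p$ with $\gamma-\omega_{p_1\cdots p_k}\in X_I$ for all $k$.
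Some letter $i$ occurs infinitely often in $p$.
As $X_I$ is closed and stable under adding each $\omega_j$, we get $\gamma+\Omega_i\subset X_I$.
If $\omega_i$ has infinite order, Lemma \ref{hull} (i) applies to $\gamma$.
Otherwise $-\omega_j\in\Omega_i$ for some $j\neq i$, and Lemma \ref{hull} (ii) applies.
So $X_I\subset X_{\tI}$, and Theorem \ref{OneToOne} gives $\tI=I_{X_{\tI}}\subset I_{X_I}\subset I$.
Thus $I=\tI$ is gauge invariant, and the rest is Theorem \ref{OneToOne}.
\eprf

\subsection{When $\omega$ does not satisfy Condition \ref{cond}}

Now some $\omega_i$ has finite order, and this is the only hypothesis we use.
After renumbering, let $\omega_1$ have finite order $K\geq 1$, and put $V=S_1^K$.
By (\ref{com}), $V$ and $V^*$ commute with $C_0(\Gamma)$.

Coburn's theorem \cite{Cob} says that the Toeplitz algebra ${\mathcal T}$, generated by the unilateral shift $s$, is the universal $C^*$-algebra generated by an isometry.
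So there is a $*$-homomorphism ${\mathcal T}\to M(A)$ sending $s$ to $V$.
Its range commutes with $C_0(\Gamma)$, which gives a $*$-homomorphism $C_0(\Gamma,{\mathcal T})=C_0(\Gamma)\otimes{\mathcal T}\to A$.
Taking the classical Toeplitz operator of a symbol is a linear contraction $C(\T)\to{\mathcal T}$ which sends $\theta^d$ to $s^{(d)}$.
Applying it pointwise over $\Gamma$, we obtain a linear contraction
$$C_0(\Gamma\times\T)\ni h\mapsto T_h\in A,\qquad T_{f\otimes\theta^d}=V^{(d)}f\quad(f\in C_0(\Gamma),\ d\in\Z).$$
Here $f\otimes\theta^d$ is the function $(\gamma,\theta)\mapsto f(\gamma)\theta^d$.

We let $\sigma$ act on the first variable of $h$.
Each identity below is immediate for $h=f\otimes\theta^d$, and extends to all $h$ by linearity and continuity.
For $g\in C_0(\Gamma)$ and $j\neq 1$, we have
\begin{gather}
T_hg=T_{gh},\qquad T_hV=T_{\theta h},\qquad V^*T_h=T_{\overline{\theta}h},\label{module}\\
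S_1^*T_hS_1=T_{\sigma_{\omega_1}h},\qquad S_j^*T_hS_j=\sigma_{\omega_j}\int_\T h(\,\cdot\,,\theta)\,d\theta,\label{shift}\\
\pi_z(T_h)\xi_{\gamma,1^\infty}=h(\gamma,z^K)\xi_{\gamma,1^\infty}.\label{eigen}
\end{gather}
By (\ref{eigen}), the map $h\mapsto T_h$ is isometric, so its range is closed.
By (\ref{module}), the set $\{h\mid T_h\in I\}$ is an ideal of $C_0(\Gamma\times\T)$ for every ideal $I$ of $A$.

\bde\label{defY}
For an ideal $I$ of $A$, let $Y_I\subset\Gamma\times\T$ be the closed set such that $T_h\in I$ if and only if $h$ vanishes on $Y_I$.
We call a closed set $Y\subset\Gamma\times\T$ {\em $\omega$-invariant} if $(\gamma,\theta)\in Y$ implies
$$(\gamma+\omega_1,\theta)\in Y\qquad\mbox{and}\qquad\{\gamma+\omega_j\}\times\T\subset Y\quad\mbox{for all }j\neq 1.$$
For such $Y$, let $I_Y$ be the ideal generated by the operators $T_h$ with $h|_Y=0$.
\ede

The first requirement says that $Y$ is the inverse image of a closed subset of $(\Gamma/\Z\omega_1)\times\T$.
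With this identification, our $\omega$-invariant sets are those of \cite[Definition 5.12]{Ka1}.

\bpr\label{invariant}
For every ideal $I$, the set $Y_I$ is $\omega$-invariant.
\epr

\bprf
Let $(\gamma,\theta)\in Y_I$ and $T_h\in I$.
The first identity in (\ref{shift}) gives $h(\gamma+\omega_1,\theta)=0$.
For $j\neq 1$, the function $f=S_j^*T_{|h|^2}S_j\in C_0(\Gamma)$ lies in $I$ and equals $T_{f\otimes 1}$.
Hence $0=f(\gamma)=\int_\T|h(\gamma+\omega_j,\theta')|^2d\theta'$, and $h$ vanishes on $\{\gamma+\omega_j\}\times\T$.
\eprf

For $\gamma\in\Gamma$, let $H_\gamma$ be the closed span of the vectors $\xi_{\gamma+\omega_\mu,\mu 1^\infty}$ with $\mu\in\W_n$.
The words $\mu=\emptyset$ and $\mu=1^K$ give the same vector, so $H_\gamma$ is invariant under $\pi_z(S_i^*)$ as well as under $\pi_z(S_i)$ and $\pi_z(f)$.
Let $\pi_{\gamma,z}$ be the subrepresentation of $\pi_z$ on $H_\gamma$.

\bpr\label{exist}
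Let $Y\subset\Gamma\times\T$ be $\omega$-invariant, and put $P_Y=\bigcap_{(\gamma,z^K)\in Y}\ker\pi_{\gamma,z}$.
Then $Y_{P_Y}=Y$.
\epr

\bprf
If $T_h\in P_Y$, then $h|_Y=0$ by (\ref{eigen}).
Conversely, let $h|_Y=0$ and $(\gamma,z^K)\in Y$, and take a basis vector $\xi=\xi_{\gamma+\omega_\mu,\mu 1^\infty}$ of $H_\gamma$.
If $\mu=1^k$, then $\pi_z(T_h)\xi=h(\gamma+k\omega_1,z^K)\xi=0$ by (\ref{eigen}).
If $\mu$ contains a letter other than $1$, then $h$ vanishes on $\{\gamma+\omega_\mu\}\times\T\subset Y$.
So $h$ is a uniform limit of products $gh$ with $g\in C_0(\Gamma)$ and $g(\gamma+\omega_\mu)=0$.
Each of them satisfies $\pi_z(T_{gh})\xi=\pi_z(T_h)\pi_z(g)\xi=0$, and so $\pi_z(T_h)\xi=0$.
Thus $T_h\in P_Y$.
\eprf

We come to the main step.

\bpr\label{generate}
Every ideal $I$ of $A$ is generated by the operators $T_h$ which it contains.
In other words, $I=I_{Y_I}$.
\epr

\bprf
Put $J=I_{Y_I}$.
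Then $I\cap C_0(\Gamma)\subset J\subset I$.
Let $f\in\tI\cap C_0(\Gamma)$ be real-valued, with support so small that $f\,\sigma_{d\omega_1}f=0$ for $0<d<K$.
We claim that $fxf\in J$ for all $x\in I$.

Let $\mu$ be a word containing a letter $j\neq 1$.
Since $-\omega_1=(K-1)\omega_1$, every point of $X_I+\omega_\mu$ satisfies Lemma \ref{hull} (ii) with $i=1$.
Hence $\sigma_{\omega_\mu}f$ vanishes on $X_I$, and so lies in $J$.
In the expansion (\ref{com}) of $f$ with $k=mK$, only the term $\mu=1^{mK}$ can survive modulo $J$.
That is,
\begin{equation}\label{modJ}
f-V^mfV^{*m}\in J\qquad(m\in\N).
\end{equation}

Next consider the uniformly bounded maps $R_m(x)=fV^{*m}xV^mf$ on $A$.
Let $x=S_\mu gS_\nu^*$ be a monomial, and let $mK\geq|\mu|,|\nu|$.
By (\ref{compress}), $R_m(x)=0$ unless $\mu=1^k$ and $\nu=1^l$, in which case
$$R_m(x)=fS_1^{(k-l)}f\,\sigma_{-l\omega_1}g.$$
This does not depend on $m$.
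It is $0$ if $K$ does not divide $k-l$, by the choice of $f$, and it is $V^{(d)}f^2\sigma_{-l\omega_1}g$ if $k-l=dK$.
So it always has the form $T_h$.
The operators $T_h$ form a closed subspace, and the monomials span a dense one.
Hence for every $x\in A$, the sequence $R_m(x)$ converges in norm to some $T_h$.

If $x\in I$, this limit lies in $I$, and therefore in $J$.
By (\ref{modJ}), $fxf$ is congruent to $V^mR_m(x)V^{*m}$ modulo $J$.
Thus $\dist(fxf,J)\leq\dist(R_m(x),J)\to 0$, which proves the claim.

Taking $x=y^*y$, we get $yf\in J$ for all $y\in I$.
So $f$ belongs to the ideal $L=\{a\in A\mid Ia\subset J\}$.
By partitions of unity, the functions $f$ considered above span a dense subspace of $\tI\cap C_0(\Gamma)$, and this generates $\tI$ by Theorem \ref{OneToOne}.
Hence $I\subset\tI\subset L$.
In particular $y^*y\in J$, and so $y\in J$, for every $y\in I$.
\eprf

\bthm[{Cf. \cite[Theorem 5.49]{Ka1}}]\label{idestr2}
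Suppose that $\omega_1$ has finite order, as we may after renumbering if Condition \ref{cond} fails.
Then the maps $I\mapsto Y_I$ and $Y\mapsto I_Y$ are mutually inverse bijections between the ideals of $\cp$ and the $\omega$-invariant subsets of $(\Gamma/\Z\omega_1)\times\T$.
Moreover $I_Y=P_Y$.
\ethm

\bprf
By Propositions \ref{invariant} and \ref{generate}, the set $Y_I$ is $\omega$-invariant and $I_{Y_I}=I$.
Applying this to $I=P_Y$ and using Proposition \ref{exist}, we get $I_Y=P_Y$ and $Y_{I_Y}=Y$.
\eprf

\section{Examples and remarks}\label{REM}

\subsection{The original form of the correspondence}

Let $\omega_1$ have finite order $K$.
In \cite{Ka1}, the two maps of Theorem \ref{idestr2} are defined through the $C^*$-subalgebra $B=\cspa\{S_1^kfS_1^{*l}\mid k,l\in\N,\ f\in C_0(\Gamma)\}$, which contains every $T_h$.
We recall the definitions.
Let $\psi_{\gamma,\theta}$ be the representation of $B$ on $\C^K$ in which $S_1$ acts by $e_0\mapsto e_1\mapsto\cdots\mapsto e_{K-1}\mapsto\theta e_0$, and $fe_k=f(\gamma+k\omega_1)e_k$.
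Let $\lambda_\gamma$ be the representation on $\ell^2(\N)$ with $S_1e_k=e_{k+1}$ and $fe_k=f(\gamma+k\omega_1)e_k$.
The map $\varphi_\gamma$ of \cite[Definition 5.10]{Ka1} is unitarily equivalent to $\bigoplus_{k=0}^{K-1}\lambda_{\gamma+k\omega_1}$.
For an ideal $I$ and an $\omega$-invariant set $Y$, Definitions 5.11 and 5.17 of \cite{Ka1} read
\begin{align*}
Y_I'&=\{(\gamma,\theta)\mid\psi_{\gamma,\theta}(I\cap B)=0\},\\
J_Y&=\{x\in B\mid\psi_{\gamma,\theta}(x)=0\mbox{ and }\varphi_{\gamma+\omega_j}(x)=0\mbox{ for all }(\gamma,\theta)\in Y,\ j\neq 1\},\\
I_Y'&=\cspa\{S_\mu xS_\nu^*\mid\mu,\nu\in\W_n,\ x\in J_Y\}.
\end{align*}

\bpr
We have $Y_I'=Y_I$ and $I_Y'=I_Y$.
\epr

\bprf
Restrict $\pi_{\gamma,z}$ to $B$.
The $K$ vectors $\xi_{\gamma+k\omega_1,1^\infty}$ span a copy of $\psi_{\gamma,z^K}$.
The other basis vectors of $H_\gamma$ fall into $S_1$-orbits, one starting at each basis vector $\xi_{\gamma',p}$ with $p_1\neq 1$, and that orbit spans a copy of $\lambda_{\gamma'}$.
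The points $\gamma'$ which occur are $\gamma+\omega_\mu+\omega_j$ with $\mu\in\W_n$ and $j\neq 1$.
As $(\gamma,z^K)$ runs through $Y$, they run through the set $\{\gamma+\omega_j\mid(\gamma,\theta)\in Y,\ j\neq 1\}$, which is stable under adding $\omega_1$.
Therefore $J_Y=P_Y\cap B=I_Y\cap B$.
Taking $Y=Y_I$, we get $Y_I\subset Y_I'$.
The reverse inclusion holds because $\psi_{\gamma,\theta}(T_h)e_0=h(\gamma,\theta)e_0$ by (\ref{eigen}).

Now $I_Y'$ lies in $I_Y$ and contains its generators, so it suffices to show that $I_Y'$ is an ideal.
It is self-adjoint and stable under right multiplication by $C_0(\Gamma)$ and the $S_i^*$, and $J_YS_1\subset J_Y$.
It remains to treat $S_\mu xS_j$ with $x\in J_Y$ and $j\neq 1$.
As in \cite[Lemma 5.18]{Ka1}, we use the expansion
$$xS_j=\sum_{k=0}^\infty S_1^kS_j\,x_k,\qquad x_k=S_j^*S_1^{*k}xS_j\in C_0(\Gamma)\qquad(x\in B).$$
It is clear for $x=S_1^kfS_1^{*l}$.
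It extends to $B$ with norm convergence, since each partial sum is a projection times $xS_j$.
If $x\in J_Y$, then $x_k\in I_Y\cap B=J_Y$ for all $k$, and so $S_\mu xS_j\in I_Y'$.
\eprf

\subsection{Simplicity}

The first case of the classification contains Kishimoto's criterion.

\bco[{\cite[Theorem 4.4]{Ki}}]
The crossed product $\cp$ is simple if and only if $\Omega_i=\Gamma$ for all $i$.
\eco

\bprf
Each $\Omega_i$ is non-empty and $\omega$-invariant, so simplicity forces $\Omega_i=\Gamma$ by Theorem \ref{OneToOne}.
Conversely, if $\Omega_i=\Gamma$ for all $i$, then Condition \ref{cond} holds.
We saw in the proof of Theorem \ref{idestr1} that a non-empty $X_I$ contains a translate of some $\Omega_i$.
So $X_I$ is $\emptyset$ or $\Gamma$, and $I=I_{X_I}$ is $\cp$ or $0$.
\eprf

\subsection{An example with $G=\R$}

Let $n=2$ and $\omega=(0,1)\in\R^2$, so that Condition \ref{cond} fails and $K=1$.
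By Theorem \ref{idestr2}, the ideals correspond to the closed sets $Y\subset\R\times\T$ which contain the circle $\{\gamma+1\}\times\T$ whenever they meet the circle $\{\gamma\}\times\T$.
The ideal $I_Y$ is generated by the Toeplitz operators in $S_1$ whose symbols vanish on $Y$.
Since $\beta_z(T_{f\otimes\theta^d})=z^dT_{f\otimes\theta^d}$, it is gauge invariant exactly when $Y$ is a union of such circles.

\end{document}
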